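\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\title{Universality and exact exponents in a non-conserving\\ coagulation model with extremal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coagulation process is considered in which the smallest mass $X_m$ and two random masses $X_1$, $X_2$ are repeatedly replaced by $X_1+X_2+\omega X_m$, while attached secondary variables combine as $Y_1+Y_2$. Between the soluble cases $\omega=\pm1$, scaling has so far been a hypothesis, and the growth exponents $\alpha_\omega$ and $\beta_\omega$ have been estimated numerically. For every $-1<\omega<1$, we prove that the continuum dynamics converges to a universal fixed point whenever the initial density has a finite moment of order greater than $1/\alpha_\omega$. This threshold cannot be lowered. Both exponents are obtained from explicit transcendental equations, whose roots are shown to be unique. We prove that $\alpha_\omega$ is analytic and strictly increasing, and that $\beta_\omega$ has a strict global maximum at $\omega=0$. For a finite set of $N$ masses, the final mass is shown to be $N^{\alpha_\omega+o(1)}$.
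\end{abstract}

\section{Introduction}

In many coarsening systems, small objects react so much faster than large ones that only the smallest object may be regarded as active. This approximation leads to coagulation models with extremal dynamics. If mass is conserved, the growth of the mean mass is fixed by the conservation law. If it is not, the growth exponent has to be found together with the scaling distribution. Three examples motivate the model treated here.

The first is one-dimensional domain growth, where the shortest domain joins its neighbours, $\tilde X=X_1+X_2+X_m$ \cite{nagai}. Its persistence exponent, $\beta=0.8249\dots$, was calculated by Bray, Derrida and Godr\`eche \cite{bdg}. This conserving model is also well understood mathematically. After the work of Carr and Pego \cite{cp}, Gallay and Mielke \cite{gm} proved convergence to self-similarity by means of an exact linearisation, and Menon, Niethammer and Pego \cite{mnp} determined the domains of attraction. Hydrodynamic limits and universality have been established for related conserving processes in Refs.~\cite{blnr,frt}.

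The second example is the strong disorder renormalisation of quantum spin chains \cite{mdh}, with the rule $\tilde X=X_1+X_2-X_m$. It was solved by Fisher \cite{fisher}, who found $\alpha=1/2$ and $\beta=(1+\sqrt5)/4$. The third is the rule $\tilde X=X_1+X_2$, which arises for shortest paths in a network with long edges \cite{j08}.

Juh\'asz \cite{j09} joined these examples in the family $\tilde X=X_1+X_2+\omega X_m$. Assuming that a universal fixed point is approached also for $-1<\omega<1$, he derived differential equations for it and extracted accurate estimates of the exponents, such as $\alpha_0\approx0.82617561$. His data indicate that $\alpha_\omega$ increases with $\omega$ and that $\beta_\omega$ is largest at $\omega=0$. To our knowledge, none of these statements has been proved since. The methods used at the end points do not carry over, because they rely on explicit solutions.

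In this work we prove all of these qualitative statements and determine the exponents by exact equations. The main step is a change of variables in which the linearised dynamics has non-negative coefficients, even for $\omega<0$, where the coagulation rule is not monotone. Convergence then follows from a time-dependent version of the contraction argument of Harris, in the spirit of Hairer and Mattingly \cite{hm}. The secondary variable is treated by integrating exponential martingales, a technique used for first-passage problems by Novikov \cite{novikov}.

Section~\ref{model} defines the model and establishes convergence to the fixed point. Sections~\ref{asec} and \ref{bsec} are devoted to $\alpha_\omega$ and $\beta_\omega$, and Section~\ref{disc} discusses the results and their limitations. The contraction estimate and the treatment of finite sets are given in two appendices.

\section{The model and its continuum formulation}
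\label{model}

\subsection{Definition of the model}

We start from an odd number $N$ of independent, identically distributed positive vectors $(X_i,Y_i)$. In one step, the vector with the smallest primary variable $X_m$ is removed together with two other vectors, chosen uniformly at random and labelled $1$ and $2$. The three are replaced by
\begin{equation}
\tilde X=X_1+X_2+\omega X_m,\qquad \tilde Y=Y_1+Y_2 .
\label{rules}
\end{equation}
The primary variable of the last remaining vector is denoted by $X^{(N)}$. Throughout the paper,
\[
-1<\omega<1,\qquad \kappa=\tfrac12(1-\omega),\qquad \sigma=\tfrac12(1+\omega).
\]
We shall often use the inequalities
\begin{equation}
\max(X_1,X_2)+(1+\omega)X_m\le\tilde X\le\max(X_1,X_2)+2\min(X_1,X_2).
\label{ineq}
\end{equation}
The letters $C$ and $\epsilon$ denote positive constants that may change from line to line. The notation $g_1\asymp g_2$ means $1/C\le g_1/g_2\le C$.

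\subsection{Continuum formulation}

Let the initial primary variable have a density $P_0$ with finite mean, supported in $[\Gamma_0,\infty)$ for some $\Gamma_0>0$. Let $P_\Gamma$ be the density at the moment when all masses below $\Gamma$ have been eliminated. Let $\tilde P_\Gamma$ be the density of $\tilde X=X_1+X_2+\omega\Gamma$, with $X_1,X_2$ drawn independently from $P_\Gamma$. In integrated form, the evolution equation of Ref.~\cite{j09} is
\begin{equation}
P_\Gamma(x)=P_0(x)+\int_{\Gamma_0}^{\Gamma}q(\gamma)\tilde P_\gamma(x)\,d\gamma\quad(x\ge\Gamma),\qquad q(\gamma)=P_\gamma(\gamma),
\label{flow}
\end{equation}
with $P_\Gamma(x)=0$ for $x<\Gamma$.

By (\ref{ineq}), the integral involves only masses up to $x-(1+\omega)\Gamma_0$. Hence Eq.~(\ref{flow}) is solved uniquely in successive strips of width $(1+\omega)\Gamma_0$. The solution is non-negative and, on bounded sets, it is a finite sum of multilinear integrals of $P_0$. The integral $n=\int_\Gamma^RP_\Gamma$ obeys $n'\le q(n^2-1)$, so $n\le1$. For $R=\infty$ this relation is an equality, so $P_\Gamma$ stays normalised. The same truncation shows that finite moments stay finite.

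As in Ref.~\cite{mnp}, it is convenient to measure time by the fraction $c$ of remaining vectors. We put
\[
t(\Gamma)=\int_{\Gamma_0}^\Gamma q(\gamma)\,d\gamma,\qquad c=e^{-2t},
\]
and write $\Gamma(t)$ for the right-continuous inverse. The mean $m(t)=\av{X}_t$ and the Laplace transform $\phi_t(p)=\av{e^{-pX}}_t$ satisfy
\begin{align}
\dot m&=2m-(1-\omega)\Gamma,\qquad\text{so that}\quad(1+\omega)m\le\dot m\le2m,
\label{mean}\\
\dot\phi_t&=e^{-\omega p\Gamma}\phi_t^2-e^{-p\Gamma}.
\label{lap}
\end{align}
Since $\Gamma\le m\le m(0)e^{2t}$, all times $t\ge0$ are reached.

Let $S_t(x)$ be the probability that $X>x$ at time $t$. For $s\le t$ and $x\ge\Gamma(t)$ we have $\partial_sS_s(x)=\Prob(\tilde X>x)\ge S_s(2-S_s)$. Thus $e^{-s}S_s$ and $e^{-2s}S_s/(2-S_s)$ are non-decreasing, and
\begin{equation}
S_s(x)\le\min\{e^{-(t-s)},\,2e^{-2(t-s)}\}\qquad(s\le t,\ x\ge\Gamma(t)).
\label{tail}
\end{equation}

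Finally, the joint law $\Pi_t$ of $(X,Y)$ is constructed, again strip by strip, from
\begin{equation}
\Pi_t=\mathbf 1_{\{x>\Gamma(t)\}}\Big[\Pi_0+\int_0^t\tilde\Pi_s\,ds\Big],
\label{joint}
\end{equation}
where $\tilde\Pi_s$ is the law of $(\tilde X,\tilde Y)$ at time $s$.

\subsection{Convergence to the fixed point}

We first construct the candidates for the fixed point. For $p>0$, let $I_0=1$ and
\[
I_{2n+1}(p)=\int_p^\infty e^{-x}I_{2n}(x)\frac{dx}{x},\qquad
I_{2n+2}(p)=\int_p^\infty e^{-\omega x}I_{2n+1}(x)\frac{dx}{x}.
\]
Since $\omega x_1+x_2\ge\sigma(x_1+x_2)$ for $x_2\ge x_1$, we have $I_n\le(\int_p^\infty e^{-\sigma x}dx/x)^n/n!$. The series
\begin{equation}
u=\sum_{n\ge0}\theta^{2n}I_{2n},\qquad v=\sum_{n\ge0}\theta^{2n+1}I_{2n+1}
\label{uv}
\end{equation}
therefore converge and are analytic in $\theta$ and $\omega$. They solve
\begin{equation}
pu'=-\theta e^{-\omega p}v,\qquad pv'=-\theta e^{-p}u .
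\label{lin}
\end{equation}
For $\theta>0$, the ratio $\phi=v/u$ is positive, behaves as $\theta e^{-p}/p$ for large $p$, and solves the fixed point equation of Ref.~\cite{j09},
\begin{equation}
p\phi'=\theta\,[e^{-\omega p}\phi^2-e^{-p}].
\label{ric}
\end{equation}
In terms of $y=-\ln\phi-\kappa p$, this reads
\begin{equation}
y'=-\kappa+\frac{2\theta}{p}e^{-\sigma p}\sinh y,\qquad \lim_{p\to\infty}\frac yp=\sigma .
\label{yeq}
\end{equation}
If $y$ were non-positive somewhere, it would decrease from there on, contradicting the limit. Hence $y>0$, and consequently $\phi\le Ce^{-p}$ for all $p>0$. If $y=zp+y_2p^2+\dots$ is smooth at $p=0$, Eq.~(\ref{yeq}) gives
\begin{equation}
(2\theta-1)z=\kappa,\qquad(1-\theta)y_2=-\theta\sigma z .
\label{coef}
\end{equation}

\begin{theorem}
\label{univ}
There are a number $\alpha=\alpha_\omega\in(\frac12,1)$ and a probability density $f$ on $[1,\infty)$, depending only on $\omega$, with the following properties. All moments of $f$ are finite, and its Laplace transform is $v/u$ with $\theta=1/(2\alpha)$.

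(i) If $\av{X^k}_0<\infty$ for some $k>1/\alpha$, in particular if the variance is finite, then
\[
\Gamma=Ac^{-\alpha}[1+O(c^\epsilon)]\qquad(c\to0)
\]
with some $A>0$, and $X/\Gamma$ converges in distribution to $f$.

(ii) Conversely, if $\Gamma=O(c^{-\alpha})$, then $S_0(x)=O(x^{-1/\alpha})$.

(iii) In the finite model, if all moments of $X_i$ are finite, then $\ln X^{(N)}/\ln N\to\alpha$ in probability.
\end{theorem}

The proof rests on the following uniform estimate, which is derived in Appendix~\ref{appA}.

\begin{proposition}
\label{key}
There is a number $\alpha\in[\sigma,1]$ such that, if $k>1/\alpha$, $m(0)=1$ and $\av{X^k}_0\le K$, then
\[
|\ln m(t)-2\alpha t-L|\le Ce^{-\epsilon t},\qquad\av{X^k}_t\le Cm(t)^k\qquad(t\ge0)
\]
with some $|L|\le C$. Moreover, $\Gamma(t)\ge m(t)/C$ for $t\ge C$. The constants $C$ and $\epsilon$ depend only on $\omega$, $k$ and $K$.
\end{proposition}

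\begin{proof}[Proof of Theorem~\ref{univ}]
Rescale the masses so that $m(0)=1$. By (\ref{mean}), the derivative of $e^{-2t}m$ is $-2\kappa e^{-2t}\Gamma$. Integrate this over intervals of length $e^{-\epsilon t/2}$ on either side of $t$. As $\Gamma$ is monotone, Proposition~\ref{key} gives
\[
\kappa\Gamma(t)=e^{L+2\alpha t}\,[1-\alpha+O(e^{-\epsilon t/2})].
\]
The bound $\Gamma\ge m/C$ forces $\alpha<1$. Thus $\Gamma=\Gamma_*[1+O(e^{-\epsilon t})]$, where $\Gamma_*(t)=Ae^{2\alpha t}$.

Take $\theta=1/(2\alpha)$. Then $\phi_t^*(p)=\phi(p\Gamma_*(t))$ solves (\ref{lap}) with $\Gamma_*$ in place of $\Gamma$. The difference $\Delta=\phi_t-\phi_t^*$ obeys
\[
\dot\Delta=(e^{-\omega p\Gamma}\phi_t+e^{-\omega p\Gamma_*}\phi_t^*)\Delta
+(e^{-\omega p\Gamma}-e^{-\omega p\Gamma_*})\phi_t\phi_t^*-(e^{-p\Gamma}-e^{-p\Gamma_*}).
\]
The coefficient of $\Delta$ is positive, and $\Delta\to0$ as $t\to\infty$ at fixed $p>0$. Integrating backwards from $t=\infty$, and using $\phi_t\le e^{-p\Gamma}$ and $\phi_t^*\le Ce^{-p\Gamma_*}$, we obtain
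\begin{equation}
|\phi_t(p)-\phi(p\Gamma_*(t))|\le C\int_t^\infty p\,|\Gamma-\Gamma_*|\,e^{-p\min(\Gamma,\Gamma_*)}ds\le Ce^{-\epsilon t},
\label{rate}
\end{equation}
uniformly in $p$.

The laws of $X/\Gamma_*$ are tight. They therefore converge to a law on $[1,\infty)$ with Laplace transform $\phi$. Starting from a density of bounded support, we see from Proposition~\ref{key} that all moments of this law are finite. Dividing (\ref{ric}) by $p$ and inverting the transform shows that the law has a density $f$, with
\begin{equation}
xf(x)=\theta\,\Prob(X_1+X_2+\omega>x)\qquad(x\ge1).
\label{feq}
\end{equation}
This equation excludes a bounded support, so $0<f\le\theta$ on $[1,\infty)$. It also shows that $P_\Gamma(x)=\Gamma^{-1}f(x/\Gamma)$ solves (\ref{flow}), with $q=\theta/\Gamma$. In (\ref{coef}) we now have $z=\av{X}_f-\kappa>0$ and $y_2=-\frac12\mathrm{Var}_f(X)<0$. Hence $\frac12<\theta<1$, and (i) is proved.

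Statement (ii) follows from (\ref{tail}) with $s=0$ and $x=Ce^{2\alpha t}$. Statement (iii) is proved in Appendix~\ref{appB}.
\end{proof}

\section{Exact determination of $\alpha_\omega$}
\label{asec}

It remains to identify the value of $\theta$ selected by the dynamics. Matching the small-$p$ and large-$p$ solutions of (\ref{ric}) was proposed as a numerical criterion in Ref.~\cite{j09}. We now write this criterion as an explicit equation and show that it has exactly one solution.

For $\frac12<\theta<1$, the system (\ref{lin}) has a Frobenius solution $p^{-\theta}(\hat u,\hat v)$, where $\hat u=\sum u_np^n$, $\hat v=\sum v_np^n$, $u_0=v_0=1$ and
\begin{equation}
(n-\theta)u_n=-\theta\sum_{i=0}^n\frac{(-\omega)^i}{i!}v_{n-i},\qquad
(n-\theta)v_n=-\theta\sum_{i=0}^n\frac{(-1)^i}{i!}u_{n-i}.
\label{rec}
\end{equation}
For $n\ge1$, this linear system for $(u_n,v_n)$ has determinant $n(n-2\theta)\ne0$. The only finite singularity of (\ref{lin}) is the regular one at $p=0$. Hence $\hat u$ and $\hat v$ are entire in $p$ and analytic in the parameters. The Wronskian $p^{-\theta}(u\hat v-v\hat u)$ does not depend on $p$, so it equals
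\begin{equation}
D(\theta,\omega)=u(1)\sum_{n\ge0}v_n-v(1)\sum_{n\ge0}u_n .
\label{D}
\end{equation}

\begin{theorem}
\label{alpha}
The equation $D(\theta,\omega)=0$ has exactly one root $\theta_\omega$ in $(\frac12,1)$. This root is simple, and $\alpha_\omega=1/(2\theta_\omega)$. The exponent $\alpha_\omega$ is real analytic on $(-1,1)$, and $d\alpha_\omega/d\omega>0$.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $\theta=1/(2\alpha_\omega)$. Then $p\,[\ln(p^\theta u)]'=\theta(1-e^{-\omega p}\phi)=O(p)$, so $p^\theta u$ has a positive limit $B$ at $p=0$. Therefore
\[
\frac{\hat v}{\hat u}-\phi=\frac{Dp^\theta}{u\hat u}=\frac DB\,p^{2\theta}[1+o(1)].
\]
The left-hand side is twice differentiable at $0$, while $1<2\theta<2$. Thus $D=0$.

\emph{Derivatives at a root.} Now let $\theta\in(\frac12,1)$ be any root. Then $(u,v)=Bp^{-\theta}(\hat u,\hat v)$ with $B>0$, and $\phi$ is analytic at $0$. Let $\partial_1=\partial_\theta$, $\partial_2=\partial_\omega$ and $w_i=p^{-2\theta}(\hat u\,\partial_i\hat v-\hat v\,\partial_i\hat u)$. Differentiation of the Wronskian gives
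\[
\partial_iD=B^{-1}(v\,\partial_iu-u\,\partial_iv)+Bw_i,
\]
and the first term vanishes as $p\to\infty$. Differentiation of (\ref{lin}) gives $w_i'=-p^{-2\theta}W_i$, where
\[
W_1=-\hat u^2\phi'/\theta,\qquad W_2=\theta e^{-\omega p}\hat v^2 .
\]
Since $w_i$ is $p^{1-2\theta}$ times an entire function, the constant of integration is fixed:
\[
w_i(p)=\frac{W_i(0)\,p^{1-2\theta}}{2\theta-1}+\int_0^px^{-2\theta}[W_i(0)-W_i(x)]\,dx .
\]
Consequently,
\begin{equation}
\partial_iD=BJ_i,\qquad J_i=\int_0^\infty p^{-2\theta}[W_i(0)-W_i(p)]\,dp .
\label{J}
\end{equation}

\emph{Uniqueness.} We claim that $y<zp$ for all $p>0$. By (\ref{coef}), $z>0$ and $y_2<0$, so this holds for small $p$. On the line $y=zp$, the right-hand side of (\ref{yeq}) equals $z+2\theta z(e^{\ell(p)}-1)$, where
\[
\ell(p)=\ln\frac{\sinh zp}{zp}-\sigma p
\]
is strictly convex and $\ell(0)=0$. At a first contact point $p_1>0$ we would have $\ell(p_1)\ge0$. This implies $z>\sigma$ and $\ell>0$ on $(p_1,\infty)$. Then $y\ge zp$ for all $p\ge p_1$, contradicting $y/p\to\sigma$. The claim follows.

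As $y>0$, Eq.~(\ref{yeq}) gives $\phi'<0$, so $W_1>0$. Using $p\hat u'=\theta\hat u(1-e^{-\omega p}\phi)$ and the derivative of (\ref{ric}), we find
\[
p(\ln W_1)'=2\theta-1-p\,\frac{1-\omega e^{-2y}}{1-e^{-2y}}
=\frac\kappa z-\sigma p-\kappa p\coth y<-\sigma p,
\]
because $\coth y>1/y>1/(zp)$. Thus $W_1$ is strictly decreasing, and $\partial_\theta D>0$ at every root. Two consecutive roots cannot both have positive slope, so the root is unique. By the implicit function theorem, it is analytic in $\omega$.

\emph{Monotonicity.} Since $f\le\theta$, we have $\phi\le\int_1^{1+1/\theta}\theta e^{-px}dx$. Hence
\[
\frac{e^{-p}}{\phi}\ge\frac{p/\theta}{1-e^{-p/\theta}}\ge1+\frac p{2\theta},
\]
and therefore
\[
p(\ln W_2)'=-\omega p+2\theta\,(1-e^{-p}/\phi)\le-(1+\omega)p .
\]
So $J_2>0$ as well, and $d\alpha_\omega/d\omega=2\alpha_\omega^2J_2/J_1>0$.
\end{proof}

\section{Exact determination of $\beta_\omega$}
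\label{bsec}

From now on $\theta=\theta_\omega$. For $0<\nu<1$ and $x>0$, define
\begin{equation}
\Psi(p)=2\theta\int_0^p\frac{1-e^{-\omega w}\phi(w)}{w}\,dw,\qquad
h_\nu(x)=\int_0^\infty\frac{1-e^{-px+\Psi(p)}}{p^{1+\nu}}\,dp .
\label{h}
\end{equation}
Since $0\le\Psi\le C\ln(1+p)$, the function $h_\nu$ is smooth and strictly increasing. It satisfies $h_\nu(x)\le c_\nu x^\nu$, where $c_\nu=\int_0^\infty(1-e^{-p})p^{-1-\nu}dp$.

\begin{theorem}
\label{beta}
The equation
\begin{equation}
\int_0^\infty\frac{1-e^{-p+\Psi(p)}}{p^{1+\nu}}\,dp=0
\label{nueq}
\end{equation}
has exactly one root $\nu_\omega$ in $(0,1)$. If the hypothesis of Theorem~\ref{univ}(i) holds and $\av{XY}_0<\infty$, then
\[
\av Y_t\asymp c^{-\beta_\omega},\qquad\beta_\omega=1-\alpha_\omega\nu_\omega .
\]
\end{theorem}

\begin{proof}
\emph{The root.} Put $V=e^{-p+\Psi}$. As $e^{-\omega p}\phi$ is the Laplace transform of the positive variable $X+\omega$, the function $\ln V$ is strictly concave. Its slope tends to $-1$ at infinity. At the origin the slope is $2\theta(z+\sigma)-1>\kappa+\sigma-1=0$, by (\ref{coef}). Thus $V'$ changes sign exactly once, at some $p_0$. Integration by parts gives
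\[
\nu p_0^\nu h_\nu(1)=-\int_0^\infty(p_0/p)^\nu\,V'(p)\,dp .
\]
The right-hand side decreases strictly from $1$ to $-\infty$ as $\nu$ goes from $0$ to $1$. So the root is unique, and $h_\nu(1)>0$ for $\nu<\nu_\omega$.

\emph{A tagged mass.} Let $\pi_t$ be the law of $X+\omega\Gamma(t)$ at time $t$. By (\ref{joint}), the measure $Q_t(dx)=\int y\,\Pi_t(dx,dy)$ solves
\[
Q_t=\mathbf 1_{\{x>\Gamma(t)\}}\Big[Q_0+2\int_0^tQ_s*\pi_s\,ds\Big].
\]
Let $Z_t$ start from the law $Q_0/\av Y_0$ and jump at rate $2$, by independent increments of law $\pi_t$. Let $\zeta$ be the first time at which $Z_t\le\Gamma(t)$. The law of $Z_t$ on $\{\zeta>t\}$, multiplied by $\av Y_0e^{2t}$, solves the same equation as $Q_t$. Hence
\begin{equation}
\av Y_t=\av Y_0\,e^{2t}\,\Prob(\zeta>t).
\label{surv}
\end{equation}
Restarting at time $1$ if necessary, we may assume that $Z_0$ has unbounded support.

With $\Psi_t(p)=2\int_0^t[1-e^{-\omega p\Gamma(s)}\phi_s(p)]\,ds$, the process $e^{-pZ_t+\Psi_t(p)}$ is a martingale. By Fubini's theorem, so is $H_\nu(t,Z_t)$, where
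\[
H_\nu(t,x)=\int_0^\infty\frac{1-e^{-px+\Psi_t(p)}}{p^{1+\nu}}\,dp,\qquad H_\nu(0,x)=c_\nu x^\nu .
\]

We compare $H_\nu$ with $h_\nu$. The difference between $e^{-\omega p\Gamma}\phi_s(p)$ and $e^{-\omega p\Gamma_*}\phi(p\Gamma_*)$ at time $s$ is at most $Ce^{-\epsilon s+Cp\Gamma_*}$, by (\ref{rate}). It is also at most $2e^{-p\Gamma_*/C}$. A weighted geometric mean of these bounds gives $Ce^{-\epsilon s}$, with a smaller $\epsilon$. In addition, both terms are $1+O(p\Gamma_*)$. Substituting $w=pe^{-2\alpha(t-s)}$ in (\ref{h}), we obtain, for any sufficiently small $\rho>0$,
\[
|\Psi_t(p/\Gamma_*(t))-\Psi(p)|\le C\int_{-\infty}^t\min\{e^{-\epsilon s},pe^{-2\alpha(t-s)}\}\,ds\le Cp^{1-\rho}e^{-\rho\epsilon t}.
\]
Choosing $\rho<1-\nu$ and rescaling $p$ in $H_\nu$, we conclude that
\begin{equation}
H_\nu(t,x)=\Gamma_*(t)^\nu\,[h_\nu(x/\Gamma_*(t))+O(e^{-\epsilon t})],
\label{Hh}
\end{equation}
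uniformly for $x/\Gamma_*(t)$ bounded away from zero.

\emph{Optional stopping.} We have $\Gamma(\zeta-)\le Z_\zeta\le\Gamma(\zeta)$, so $Z_\zeta/\Gamma_*(\zeta)=1+O(e^{-\epsilon\zeta})$. For $\nu<\nu_\omega$, Eq.~(\ref{Hh}) and $h_\nu(1)>0$ show that the martingale stopped at $t\wedge\zeta$ is at least $\Gamma_*(t\wedge\zeta)^\nu/C-C$. Therefore, conditionally on $Z_0=x$,
\begin{equation}
\E_x\,\Gamma_*(\zeta)^\nu\le C(1+x^\nu)\qquad(\nu<\nu_\omega).
\label{submom}
\end{equation}
Now take $\nu=\nu_\omega$ and write $h=h_\nu$, $h_+=\max(h,0)$. Since $h(1)=0$, the stopped martingale differs from $\Gamma_*(t)^\nu h_+(Z_t/\Gamma_*(t))\mathbf 1_{\{\zeta>t\}}$ by at most $C\Gamma_*(\zeta)^{\nu'}$, for some $0<\nu'<\nu$. By (\ref{submom}),
\[
\Gamma_*(t)^\nu\,\E_x[h_+(Z_t/\Gamma_*(t));\,\zeta>t]=c_\nu x^\nu+O(1+x^{\nu'}),
\]
uniformly in $t$. The left-hand side is non-negative, and the right-hand side exceeds $1$ for large $x$. Averaging over $Z_0$ gives
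\begin{equation}
\E[h_+(Z_t/\Gamma_*(t));\,\zeta>t]\asymp\Gamma_*(t)^{-\nu}.
\label{weighted}
\end{equation}

\emph{Removal of the weight.} There is a fixed $n$ such that $n$ jumps during $[t-1,t]$ ensure $Z_t\ge2\Gamma_*(t)$. Given $Z_0$, both the occurrence of at least $n$ such jumps and the event $\zeta>t$ are preserved when jumps are added. Increasing events of a Poisson process are non-negatively correlated (the Harris--FKG inequality \cite{lp}). So (\ref{weighted}) yields $\Prob(\zeta>t)\le C\Gamma_*(t)^{-\nu}$. It follows that
\[
\E[Z_t;\,\zeta>t]\le\E Z_0+4\int_0^tm(s)\,\Prob(\zeta>s)\,ds\le C\Gamma_*(t)^{1-\nu}.
\]
By (\ref{weighted}) and H\"older's inequality,
\[
1/C\le\E[Z_t^\nu;\,\zeta>t]\le C\,\Gamma_*(t)^{\nu(1-\nu)}\,\Prob(\zeta>t)^{1-\nu}.
\]
Thus $\Prob(\zeta>t)\asymp\Gamma_*(t)^{-\nu}$, and (\ref{surv}) completes the proof.
\end{proof}

As a check, one may insert the known fixed point at $\omega=-1$, where $\theta=1$ and $\phi=e^{-p}/(1+p)$. Then $V'=(1-p^2)e^{-p}$, and (\ref{nueq}) becomes $(1-\nu)(2-\nu)=1$. This gives Fisher's value $\beta=(1+\sqrt5)/4$.

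We turn to the maximum of $\beta_\omega$. The heuristic explanation offered in Ref.~\cite{j09} is that, only for $\omega=0$, the discarded secondary variable is asymptotically the smallest one. To obtain a strict inequality between exponents, we show that for $\omega\ne0$ the growth can always be improved by sorting.

\begin{theorem}
\label{max}
For every $\omega\in(-1,1)$ with $\omega\ne0$, one has $\beta_\omega<\beta_0=\alpha_0$.
\end{theorem}

\begin{proof}
For $\omega=0$ the relation $Y=X$ is preserved, so $\beta_0=\alpha_0$.

Let $\omega\ne0$. Start from $X$ with density $f$ and $Y=X$, so that $\Gamma(t)=e^{2\alpha t}$. Define $T$ by $\Gamma(T)=2+\omega$. At the times $T,2T,\dots$ we modify the joint law as follows. Draw two independent vectors, exchange their secondary variables if these are ordered oppositely to the primary ones, and keep the first vector. By symmetry, both marginal laws are unchanged. Then replace $Y$ by its conditional mean given $X$. Just after time $nT$ we can thus write $Y=e^{2\beta_\omega nT}\varphi_n(X/\Gamma)$.

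\emph{Comparison with $\omega=0$.} By (\ref{joint}) and Jensen's inequality, the modified evolution satisfies, for all real $x$,
\[
\av{(Y-x)_+}_t\le\av{(Y-x)_+}_0+\int_0^t\av{(Y_1+Y_2-x)_+}_s\,ds .
\]
Let $X^0$ be the primary variable of the model with $\omega=0$, started from the same density $f$, and let $\Gamma^0(t)$ be its lower edge. For $x\ge\Gamma^0(t)$, it satisfies this relation with equality. Put
\[
\Delta_t(x)=\av{(Y-x)_+}_t-\av{(X^0-x)_+}_t .
\]
Replacing the two summands one at a time gives $\Delta_t(x)\le2\int_0^t\sup\Delta_s\,ds$ for $x\ge\Gamma^0(t)$. The bound extends to smaller $x$, because there $\Delta_t'=1-\Prob(Y>x)\ge0$. Gronwall's lemma gives $\Delta_t\le0$. Integrating over $x>0$ and using Proposition~\ref{key}, we get
\[
\av{Y^2}_t\le\av{(X^0)^2}_t\le Ce^{4\alpha_0t}.
\]
Suppose now that $\beta_\omega\ge\alpha_0$. Then the sequence $\varphi_n$ is bounded in $L^2(f\,dx)$.

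\emph{The gain from sorting.} At the fixed point, $\Psi_t(p)=\Psi(p\Gamma(t))-\Psi(p)$, so $\Gamma^\nu h(Z_t/\Gamma)$ is an exact martingale, which vanishes at $\zeta$. Hence $e^{-2\beta_\omega t}\av{Yh(X/\Gamma)}_t$ is constant between modifications. A modification increases $\av{Yh(X/\Gamma)}$ by the mean of
\begin{equation}
[h(X/\Gamma)-h(X'/\Gamma)]_+\,(Y'-Y)_+
\label{gain}
\end{equation}
over two independent vectors.

If $Y=\varphi(X)$ at time $0$, then by (\ref{joint}) the law $\Pi_T$ dominates the sum of two contributions:
\begin{itemize}
\item untouched vectors $(x,\varphi(x))$, with $x>2+\omega$ and weight $f(x)\,dx$;
\item vectors $(x_1+x_2+\omega\gamma,\ \varphi(x_1)+\varphi(x_2))$ formed in a single step, with $1<\gamma<\min(x_1,x_2,2+\omega)$ and weight $f(x_1)f(x_2)\,\theta\gamma^{-1}dx_1dx_2d\gamma$.
\end{itemize}
Call this sum $\Omega_\varphi$, and let $\mathcal G(\varphi)$ be the integral of (\ref{gain}) against $\Omega_\varphi\otimes\Omega_\varphi$. The functional $\mathcal G$ is non-negative, convex and continuous on $L^2(f\,dx)$. The numbers $g_n=\int\varphi_nhf\,dx$ satisfy
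\[
g_{n+1}\ge g_n+e^{-2\beta_\omega T}\mathcal G(\varphi_n),\qquad g_0>0 .
\]
They are bounded, so $\mathcal G(\varphi_n)\to0$. Let $\varphi$ be a weak limit point of $\varphi_n$. Then $\int\varphi hf\,dx\ge g_0>0$, and $\mathcal G(\varphi)=0$ by weak lower semicontinuity.

\emph{Contradiction.} As $h$ is strictly increasing, the support of $\Omega_\varphi$ contains no two oppositely ordered points. Its $X$-marginal has no atoms. Hence $Y=\Theta(X)$ almost everywhere, for a non-decreasing function $\Theta$ on $(2+\omega,\infty)$. On the two parts of $\Omega_\varphi$ this means, almost everywhere,
\[
\Theta(x)=\varphi(x),\qquad\Theta(x_1+x_2+\omega\gamma)=\varphi(x_1)+\varphi(x_2).
\]
Since $\omega\ne0$, varying $\gamma$ in the second relation shows that $\Theta$ is constant near every point of $(2+\omega,\infty)$. So $\Theta$ is a constant. The second relation then gives $\varphi=\Theta/2$, and the first gives $\Theta=0$. This contradicts $\int\varphi hf\,dx>0$.
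\end{proof}

\section{Discussion}
\label{disc}

We have shown that the scaling hypothesis of Ref.~\cite{j09} holds in the whole range $-1<\omega<1$, and that it needs much less than the existence of all moments. The borderline order $1/\alpha_\omega$ lies strictly between $1$ and $2$, the values of $1/\alpha$ for domain growth and for spin chains. The exponents are fixed by $D=0$ and by Eq.~(\ref{nueq}), and neither equation has spurious roots in the stated intervals. The two features seen in the numerical data, the increase of $\alpha_\omega$ and the maximum of $\beta_\omega$, have been derived without numerical input. We have not evaluated the roots numerically; estimates are tabulated in Ref.~\cite{j09}.

Some finer questions remain open. For the secondary variable, our results concern the continuum model, and they give two-sided bounds rather than a limiting amplitude. We have not shown that $\beta_\omega$ is monotone on each side of its maximum. For finite sets we have determined the exponent of $X^{(N)}$, but not a limit law for $X^{(N)}/N^{\alpha_\omega}$.

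The convergence proof uses scale invariance and the positivity of the linearised flow, and it needs no prior knowledge of the fixed point. It may therefore be useful for other decimation rules that have no explicit solution.

\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition~\ref{key}}
\label{appA}

\subsection{The linearised flow}

Let $P_0^r=(1-r)P_0^0+rP_0^1$, $0\le r\le1$, interpolate between two initial densities of mean $1$, with a common $\Gamma_0$. On bounded sets, the solution of (\ref{flow}) is a polynomial in $r$. We may therefore differentiate it at fixed $\Gamma$, and by (\ref{mean}) the same holds for $m$. In this subsection, Laplace transforms are only a shorthand for distributions with support bounded below: products stand for convolutions and $p$ for $\partial_x$. No condition at infinity is needed.

Write $\phi$ for the transform of $P_\Gamma$, and put
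\[
a=e^{-\omega p\Gamma},\qquad b=e^{-p\Gamma},\qquad\Sigma=\omega a\phi^2-b .
\]
From $\partial_\Gamma\phi=q(a\phi^2-b)$ we get
\begin{equation}
\partial_\Gamma\Sigma=2qa\phi\Sigma+2q(1-\omega)ab\phi-p(\omega^2a\phi^2-b).
\label{Sig}
\end{equation}
Define
\[
\tau=\partial_rt(\Gamma),\qquad\xi=\partial_r\phi-\tau(a\phi^2-b),\qquad\mu=\partial_rm-\tau[2m-(1-\omega)\Gamma].
\]
When $\xi$ and $\mu$ are differentiated in $\Gamma$, the terms containing $\partial_rq$ cancel, leaving
\begin{equation}
\partial_\Gamma\xi=2qa\phi\,\xi+\tau p\Sigma,\qquad\partial_\Gamma\mu=2q\mu+(1-\omega)\tau .
\label{var}
\end{equation}
Substitution shows that (\ref{var}) has a second solution, which expresses scale invariance:
\[
\xi^*=p\,\partial_p\phi,\qquad\mu^*=m,\qquad\tau^*=-\Gamma q .
\]

The quantity $\mu$ is the variation of the mean at fixed time. To see this, put $\Lambda(\Gamma)=e^{-2t(\Gamma)}(m-\kappa\Gamma)$. Then $\partial_\Gamma\Lambda=-\kappa e^{-2t(\Gamma)}$ and $\partial_r\Lambda=e^{-2t(\Gamma)}\mu$. Hence $m^r(t)=\min_\Gamma[e^{2t}\Lambda(\Gamma)+\kappa\Gamma]$, with the minimum attained at $\Gamma^r(t)\le e^{2t}$. Such a minimum is Lipschitz in $r$. Wherever it is differentiable, its derivative is that of the minimising function. So
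\begin{equation}
\ln\frac{m^1(t)}{m^0(t)}=\int_0^1\frac{\mu^r}{m^r}\bigg|_{\Gamma=\Gamma^r(t)}dr .
\label{env}
\end{equation}

We now make the change of variables. For either solution of (\ref{var}), define numbers $\eta$, $\chi$ and a function $F(x)$, with transform $\hat F$, by
\[
\partial_\Gamma\eta=q[2\mu-(1-\omega)\eta],\qquad\chi=\frac{\mu-\eta}{1-\omega},\qquad
\hat F=\frac\xi{p^2}-\frac{\chi\Sigma}p+\frac{\eta\phi}p,
\]
with $\eta=\mu$ at $\Gamma_0$. The function $F$ vanishes for $x<\Gamma$ and is continuous for $x\ge\Gamma$, with $F(\Gamma)=\chi$. Using $\partial_\Gamma\chi=\tau+q\eta$, (\ref{Sig}) and (\ref{var}), we find that $\tau$ drops out:
\[
\partial_\Gamma\hat F=2qa\phi\hat F+q(1+\omega)\eta\,\frac{\phi-a\phi^2}p+2q(1-\omega)\chi\,\frac{\phi-ab\phi}p+\chi(\omega^2a\phi^2-b).
\]
Let $\pi$ be the law of $X+\omega\Gamma$, and put
\[
K_1(x)=\Prob(X_1\le x<\tilde X),\qquad K_2(x)=\Prob(X\le x<X+(1+\omega)\Gamma).
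\]
For $x>\Gamma$, the pair $\bU=(F,\eta)$ thus solves the closed system
\begin{equation}
\begin{aligned}
\partial_\Gamma F&=q\,[2\pi*F+(1+\omega)\eta K_1+2(1-\omega)\chi K_2]+\omega^2\chi\tilde P_\Gamma,\\
\partial_\Gamma\eta&=q\,[(1+\omega)\eta+2(1-\omega)\chi],\qquad\chi=F(\Gamma).
\end{aligned}
\label{pos}
\end{equation}
All its coefficients are non-negative.

The one term without a factor $q$ is controlled by the identity
\begin{equation}
\omega\tilde P_\Gamma(x)=\partial_\Gamma\Prob(\tilde X>x)-2q\,[\Prob(X_1+X_2+X_3+2\omega\Gamma>x)-\Prob(X+(1+\omega)\Gamma>x)],
\label{Gid}
\end{equation}
which follows by differentiating $a\phi^2$. Over a $\Gamma$-interval of duration $\Delta t$, it gives $|\omega|\int\tilde P_\Gamma(x)\,d\Gamma\le1+2\Delta t$. On such an interval, the integral operator in (\ref{pos}) therefore has norm at most $|\omega|+10\Delta t$ in the essential supremum norm. This is less than $1$ for small $\Delta t$, and the system is closed on each region $x\le R$. The Neumann series now shows that (\ref{pos}) has unique locally bounded solutions and preserves positivity. It also shows that the supremum norm grows by at most a factor $C_T$ during a time $T$.

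The initial values for the interpolation and for the scaling solution are
\begin{equation}
\bU_0=\Big(\int(x'-x)_+(P_0^1-P_0^0)(x')\,dx',\ 0\Big),\qquad
\bU_0^*=\big(\av{(X-1)\mathbf 1_{\{X>x\}}}_0,\ 1\big).
\label{init}
\end{equation}
Since $\bU_0^*\ge0$, we have $\bU^*\ge0$ at all times. Hence $\eta^*\le m$ and $\chi^*\le m/(1-\omega)$. The time derivative of $\eta^*/m$ is at least $2-4\eta^*/m$. Together with the definition of $\hat F$, this gives, for $x\ge\Gamma$,
\begin{equation}
\tfrac12m\le\eta^*\le m,\qquad F^*(x)=\av{X\mathbf 1_{\{X>x\}}}+\omega\chi^*\,\Prob(\tilde X>x)-\eta^*\,\Prob(X>x).
\label{star}
\end{equation}

\subsection{A priori bounds}

Suppose that, for some $\lambda>0$ and one constant $C$, all solutions satisfy
\begin{equation}
m(t)\ge C^{-1}e^{\lambda(t-s)}m(s)\qquad(s\le t).
\label{growth}
\end{equation}
By (\ref{mean}) this is true for $\lambda=1+\omega$; the value will be improved at the end. Fix $k>j>2/\lambda\ge1$, and let $m(0)=1$ and $\av{X^k}_0\le K$. All constants below are uniform in this class of initial densities.

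By (\ref{ineq}),
\begin{equation}
\tilde X^k\le X_1^k+X_2^k+C(X_1^{k-1}X_2+X_1X_2^{k-1}).
\label{power}
\end{equation}
The inequalities of Jensen and Young then give $\partial_t\av{X^k}\le(2+\epsilon)\av{X^k}+Cm^k$, where we choose $2+\epsilon<k\lambda$. Integrating and using (\ref{growth}), we obtain
\begin{equation}
\av{X^k}_t\le Cm(t)^k .
\label{mom}
\end{equation}
H\"older's inequality now gives $S_s(m(s)/2)\ge1/C$. By (\ref{tail}), there is a constant $t_0$ such that $\Gamma(s+t_0)>m(s)/2$. Hence
\begin{equation}
\Gamma(t)\ge m(t)/C\qquad(t\ge t_0).
\label{edge}
\end{equation}

\subsection{Contraction}

We measure solutions of (\ref{pos}) against the weight
\[
\bW_t=(w_t,m(t)),\qquad w_t(x)=m(t)\min\{1,(m(t)/x)^{j-1}\}.
\]
Inequalities between pairs are meant componentwise. By (\ref{init}), $|\bU_0|\le C\bW_0$. By (\ref{star}) and (\ref{mom}),
\begin{equation}
F^*(x)\le Cm\min\{1,(m/x)^{k-1}\}.
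\label{startail}
\end{equation}

\emph{Upper bound.} Let $|\bU_s|\le\bW_s$ and $s\le t\le s+T$. We already know that $|F|$ and $|\eta|$ are at most $C_Tm(t)$ on $[s,t]$. By (\ref{mom}) and (\ref{Gid}), the absolute values of the three terms of (\ref{pos}) other than $\pi*F$ integrate to at most $C_Tm(t)\min\{1,(m(t)/x)^k\}$. Let $E(x)$ be the sum of this bound and $w_s(x)$, extended as a constant to $x\le0$. Then
\[
|F_{t'}|\le E+2\int_s^{t'}\pi_{t''}*|F_{t''}|\,dt''\qquad(s\le t'\le t).
\]
Iteration gives $|F_t(x)|\le e^{2(t-s)}\av{E(x-J)}$. Here $J$ is the sum of jumps of law $\pi$ occurring at rate $2$ during $[s,t]$, and $\av{J^k}\le C_Tm(t)^k$. Separating the cases $J\le x/2$ and $J>x/2$, we obtain
\begin{equation}
|F_t(x)|\le2^{j-1}e^{2(t-s)}m(s)^jx^{1-j}+C_T\,m(t)^{k+1}x^{-k}.
\label{upper}
\end{equation}
In particular, $|\bU_t|\le C_T\bW_t$.

Since $j\lambda>2$, we can fix $T\ge\max(3,t_0)$ so large that $2^{j-1}e^{2T}m(s)^j\le\frac14m(s+T)^j$ for all $s$. From now on $s\ge T$ and $t=s+T$, and $\mathcal M$ denotes the evolution (\ref{pos}) from $s$ to $t$.

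\emph{Lower bound.} For every $R$ there is $\epsilon_R>0$ such that $\bU_s\ge0$ implies
\begin{equation}
\eta_t\ge\eta_s,\qquad F_t(x)\ge\epsilon_R\,\eta_s\quad\text{for }\Gamma(t)<x\le Rm(t).
\label{lower}
\end{equation}
Indeed, (\ref{pos}) gives $F_t(x)\ge(1+\omega)\eta_s\int_s^tK_1\,dt'$, and $K_1\ge S_{t'}(1-S_{t'})$. For $t'\le t-1$, Eq.~(\ref{tail}) gives $S_{t'}(x)\le1/e$. To bound $S_{t'}$ from below, put $d=(1+\omega)\Gamma(s)$. Above the lower edge we have $\partial_{t'}S_{t'}(x)\ge S_{t'}(x-d)$, and below it $S_{t'}=1$. By induction, $S_{s+\Delta t}(nd)\ge(\Delta t)^n/n!$ for $\Delta t\le1$. By (\ref{edge}), $Rm(t)/d$ is bounded. So $K_1$ is bounded below for $s+1\le t'\le t-1$, which proves (\ref{lower}).

\emph{Iteration.} The right-hand side of (\ref{upper}) is at most $\frac12w_t(x)$ when $x/m(t)$ is large. In the remaining region, (\ref{lower}) applied to $\bU^*$ gives $F_t^*\ge m(t)/C$. Hence there is a constant $C_1$ with
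\begin{equation}
\mathcal M\bW_s\le\tfrac12\bW_t+C_1\bU_t^*.
\label{lyap}
\end{equation}
Put $\delta=1/(16C_1)$. As $k>j$, Eq.~(\ref{startail}) provides $R$ such that $F_t^*\le\delta w_t$ for $x>Rm(t)$. Then (\ref{lower}) provides $\epsilon_1\in(0,1)$ such that
\begin{equation}
\mathcal M\bU\ge\epsilon_1\frac{\eta}{\eta_s^*}\,(\bU_t^*-\delta\bW_t)_+\qquad\text{for every }\bU=(F,\eta)\ge0 .
\label{doeb}
\end{equation}

Suppose that $|\bU-L_n\bU^*|\le A_n\bU^*+B_n\bW$ at time $nT$. For $n=1$ this holds with $L_1=A_1=0$ and $B_1=C$. The two pairs
\[
A_n\bU^*+B_n\bW\pm(\bU-L_n\bU^*)
\]
are non-negative, and the second component of at least one of them is at least $A_n\eta^*$. Apply (\ref{doeb}) to that pair and positivity to the other, and use (\ref{lyap}). The bound is then reproduced at time $(n+1)T$, with
\[
L_{n+1}=L_n\pm\tfrac12\epsilon_1A_n,\qquad A_{n+1}=(1-\tfrac12\epsilon_1)A_n+C_1B_n,\qquad B_{n+1}=\tfrac12B_n+\epsilon_1\delta A_n .
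\]
It follows that
\[
A_{n+1}+4C_1B_{n+1}\le(1-\tfrac14\epsilon_1)(A_n+4C_1B_n).
\]
Thus $A_n$ and $B_n$ decay geometrically, and $L_n$ converges at the same rate. Intermediate times are covered by the upper bound. Since $\mu=\eta+(1-\omega)F(\Gamma)$ and $\mu^*=m$, we conclude that
\begin{equation}
|\mu/m-L_\infty|\le Ce^{-\epsilon t},\qquad|L_\infty|\le C .
\label{ratio}
\end{equation}

\subsection{The exponent}

By (\ref{env}) and (\ref{ratio}), $\ln[m^1(t)/m^0(t)]$ converges with error $Ce^{-\epsilon t}$ for any two initial densities in the class. Apply this to an initial density and to its own evolution at time $s$, rescaled to mean $1$. By (\ref{mom}), both belong to a class that does not depend on $s$. We get
\[
\ln m(t+s)-\ln m(t)=l(s)+O(e^{-\epsilon t}),
\]
uniformly in $s\ge0$. The limit $l$ is additive and monotone, so $l(s)=2\alpha s$, and $\sigma\le\alpha\le1$ by (\ref{mean}). Hence $\ln m(t)-2\alpha t$ converges, with error $Ce^{-\epsilon t}$, to a limit bounded by $C$. As ratios of means converge, $\alpha$ is the same for all these initial densities. With (\ref{mom}) and (\ref{edge}), this proves the proposition for $k>2/\lambda$.

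It remains to improve $\lambda$. Let $P_0^1$ be any initial density of mean $1$. Let $P_0^0$ be uniform on $[1-\rho,1+\rho]$, with $\rho\le\frac12$. Under $P_0^1$, the function $\av{(X-x)_+}$ is at least $(1-x)_+$ and is positive at $x=1$. Under $P_0^0$, it equals $(1-x)_+$ outside $[1-\rho,1+\rho]$ and is at most $\rho$ inside. For small $\rho$ we therefore have $\bU_0\ge0$ in (\ref{init}). Positivity and (\ref{env}) give
\[
m^1(t)\ge m^0(t)\ge e^{2\alpha t}/C,
\]
where $C$ does not depend on $\rho$. By rescaling and shifting time, (\ref{growth}) holds with $\lambda=2\alpha$. Repeating the argument with this value covers all $k>1/\alpha$. \qed

\section{Finite sets}
\label{appB}

We prove Theorem~\ref{univ}(iii). Let $m_n$ be the mean mass when $n$ masses remain, so that $X^{(N)}=m_1$. One step reduces the total mass by $(1-\omega)X_m$, whence
\begin{equation}
1+\frac{1+\omega}{n-2}\le\frac{m_{n-2}}{m_n}\le\frac n{n-2}.
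\label{step}
\end{equation}

\emph{Moments.} Fix $k\ge4/(1+\omega)$ and put $R_n=n^{-1}\sum_i(X_i/m_n)^k$. By (\ref{power}) and Young's inequality, one step increases $\sum_iX_i^k$ by at most $(R_n+C)m_n^k$ on average. By (\ref{step}), $(m_{n-2}/m_n)^k\ge(n+2)/(n-2)$. The conditional mean of $R_{n-2}$ is thus at most $[(n+1)R_n+C]/(n+2)$. Given the initial masses, we obtain $\E R_n\le\max(R_N,C)$ for all $n$. By the law of large numbers, $R_N\le C$ and $|\ln m_N|\le C$ with probability tending to $1$. We condition on such initial masses.

\emph{Continuum limit.} Fix $T\ge1$ and let $n'$ be an odd integer nearest to $ne^{-2T}$. Let $P_0$ be a density with compact support in $(0,\infty)$. Start from $n$ masses placed at its quantiles, and assign the time $\frac12\ln(n/i)$ to the state with $i$ masses. We claim that $m_{n'}\to m(T)$ in probability.

For a bounded Lipschitz function $g$, one step changes the empirical mean of $g$ by $O(1/n)$. The conditional expectation of the change is $i^{-1}[\av{g(\tilde X)}-g(X_m)]+O(n^{-2})$. The accumulated martingale therefore has variance $O(1/n)$. The smallest mass is non-decreasing in time, and it is bounded together with the mean by (\ref{step}). By the theorems of Helly and Arzel\`a--Ascoli, the empirical laws and the smallest mass have subsequential limits $\varrho_t$ and $\Gamma(t)$. These satisfy
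\[
\varrho_t+\int_0^t\delta_{\Gamma(s)}\,ds=P_0\,dx+\int_0^t\tilde\varrho_s\,ds ,
\]
where $\tilde\varrho_s$ is the law of $X_1+X_2+\omega\Gamma(s)$. At continuity points of $\Gamma$, the law $\varrho_t$ is carried by $[\Gamma(t),\infty)$. Induction over strips shows that all terms are absolutely continuous. Splitting the identity at $x=\Gamma(t)$ then gives Eq.~(\ref{flow}), whose solution is unique. The mean is determined by the history of the smallest mass, so the claim follows.

\emph{Uniformity.} Couple two sets of $n$ masses by choosing the same ranks in every step. The $\ell^1$ distance between the ordered lists never increases, since $|\omega|<1$ and sorting is an $\ell^1$ contraction. The laws on $[0,\infty)$ with mean $1$ and $k$th moment at most $K$ form a compact set in the $L^1$ distance between quantile functions. To any given accuracy, they can thus be approximated by finitely many densities of the above type, with mean $1$ and $k$th moment at most $2K$. An initial error is amplified in $m_{n'}$ by at most the factor $n/n'$. Together with the continuum limit and Proposition~\ref{key}, this gives
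\[
\E\,\big|\ln(m_{n'}/m_n)-\alpha\ln(n/n')\big|\le C_K
\]
for every configuration with $R_n\le K$ and $n\ge n_0(K,T)$. The constant $C_K$ does not depend on $T$.

\emph{Summation.} Divide the evolution into blocks $n\to n'$, until fewer than $n_0$ masses remain. There are $[1+o(1)]\ln N/(2T)$ blocks. A block starts with $R_n>K$ with probability at most $C/K$, and its error is then at most $CT$, by (\ref{step}). The steps after the last block contribute at most $\ln n_0$. Hence
\[
\limsup_{N\to\infty}\ \E\,\Big|\frac{\ln X^{(N)}}{\ln N}-\alpha\Big|\le\frac{C_K}{2T}+\frac CK .
\]
Letting first $T\to\infty$ and then $K\to\infty$ completes the proof. \qed

\end{document}
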